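# Cherednik algebras of orbifold curves as Hamiltonian reductions over an arbitrary ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finkelberg and Ginzburg identified the spherical Cherednik algebra of a smooth complex curve with a quantum Hamiltonian reduction. We prove this for smooth curves with any number of orbifold points, over any commutative ring, and for all values of the parameters. The characteristic may divide $n!$ and the orders of the orbifold points. As applications, we treat Etingof's Cherednik algebras of wreath products acting on powers of curves, and we compute the centre of the rational Cherednik algebra of the symmetric group in every positive characteristic.

## 1. Introduction

Let $C$ be a smooth complex curve. The main theorem of Finkelberg and Ginzburg [FG, Theorem 3.3.3] concerns Etingof's Cherednik algebra [E] of the action of $\mathfrak S_n$ on $C^n$. It identifies the spherical subalgebra with a quantum Hamiltonian reduction of twisted differential operators on $\mathrm{rep}^n_C\times\mathbb C^n$. The best related results I know are the following.

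- The case $C=\mathbb A^1_{\mathbb C}$ is due to Etingof–Ginzburg [EG] and Gan–Ginzburg [GG].
- Oblomkov [O] and Gordon [Go] treated the complex orbifold $[\mathbb A^1/(\mathbb Z/\ell)]$.
- Bezrukavnikov, Finkelberg and Ginzburg [BFG] treated $\mathbb A^1$ over $\overline{\mathbb F}_p$ for sufficiently large $p>n$.

There are also extensions to other linear spaces over $\mathbb C$, namely affine quivers [EGGO, L] and polar representations [BLNS]. These go in a different direction from ours.

Theorem 1 below removes all restrictions on the base ring and allows arbitrary orbifold points. To my knowledge it is new already in two special cases:

1. the affine line over $\mathbb Z$, or over a field of characteristic $p\le n$;
2. general orbifold curves over $\mathbb C$, including those giving the elliptic Cherednik algebras of $G(\ell,1,n)$ for $\ell=2,3,4,6$.

The proof in [FG] uses exactness of invariants and generation of the spherical algebra by operators of order two. Neither is available over a general ring. We instead show that both algebras are saturated subalgebras of one ring of differential operators, and compare them through their local exponents. We do not use the earlier isomorphism theorems.

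Several ideas are borrowed. The description by exponents and the generators $\Theta_{a,i}$ below are modelled on Braverman–Etingof–Finkelberg [BEF, §2], who credit Ginzburg–Kapranov–Vasserot for the trigonometric case. The finite-orbit argument follows [GG], and the Koszul argument follows [H]. The Fourier transform symmetry appears in [GGS]. For determinants as generators of multisymmetric functions, compare [V].

## 2. The theorem

### Data

Fix $n\ge1$ and the following data:

- a commutative ring $k$ and a smooth quasi-projective $k$-scheme $C$ of relative dimension one;
- disjoint sections $p_1,\dots,p_m\in C(k)$, where $m\ge0$, and integers $\ell_a\ge2$;
- parameters $\hbar,\kappa,\lambda_{a,j}\in k$ for $1\le j<\ell_a$, with the convention $\lambda_{a,\ell_a}=0$;
- a torsor $\psi$ under $\Omega^1_{C/k}$.

Put $Y=C^n/\mathfrak S_n$. This is the smooth $k$-scheme of effective divisors of degree $n$, and $C^n\to Y$ is finite locally free [SGA]. Let $C^n_\circ$ be the locus of distinct unmarked points, and let $Y_\circ$ be its image.

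A *chart* is an affine open $\operatorname{Spec}A\subset C$ containing the marked sections, possibly after localizing $k$, together with a generator $\partial$ of $\operatorname{Der}_kA$ and equations $z_a\in A$ of the $p_a$. The symmetric powers of charts cover $Y$. On a chart put
$$\phi=\prod_a z_a,\qquad r_a=(\partial\phi)(p_a)\in k^\times,\qquad P_a=\prod_i z_a(c_i)\in\mathcal O_Y .$$

For a smooth $k$-scheme, $\mathcal D$ denotes crystalline differential operators with parameter $\hbar$. It is generated by functions and by elements $\hat\zeta$ depending $\mathcal O$-linearly on vector fields $\zeta$, subject to $[\hat\zeta,g]=\hbar\zeta(g)$ and $[\hat\zeta,\hat\zeta']=\hbar\widehat{[\zeta,\zeta']}$. Its associated graded is the algebra of functions on the cotangent bundle. All filtrations below come from the order filtration.

### The Hamiltonian reduction

Let $\mathrm{rep}^n_C$ parametrize sheaves $\mathcal F$ with finite support together with an isomorphism $\Gamma(\mathcal F)\cong V_0:=k^n$. On a chart it parametrizes homomorphisms $\rho:A\to\operatorname{End}V_0$.

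The kernel $\mathcal K$ of $V_0\otimes\mathcal O\to\mathcal F$ is locally free, so $\operatorname{Ext}^1(\mathcal K,\mathcal F)=0$. Thus $\mathrm{rep}^n_C$, which is open in a Quot scheme, is smooth of relative dimension $n^2$. The divisor of $\det(\mathcal K\to V_0\otimes\mathcal O)$ defines the support map to $Y$.

Let $R$ parametrize a point of $\mathrm{rep}^n_C$ together with, for each $a$, a factorization of the canonical map
$$\Gamma(\mathcal F(-p_a))=V_{a,\ell_a}\xrightarrow{x_{a,\ell_a}}V_{a,\ell_a-1}\to\cdots\xrightarrow{x_{a,1}}V_{a,0}=V_0 ,$$
where the intermediate spaces are copies of $k^n$. These are parabolic torsion sheaves with bases. On a chart we identify $V_{a,\ell_a}$ with $V_0$, and the condition becomes
$$x_{a,1}\cdots x_{a,\ell_a}=\rho(z_a).\tag{1}$$

Put
$$X=R\times V_0,\qquad G=GL(V_0)\times\prod_a\prod_{0<j<\ell_a}GL(V_{a,j}).$$
Let $\varpi:X\to Y$ be the support map, which is affine. For $u\in\mathfrak g=\operatorname{Lie}G$, let $\tau(u)$ be the vector field obtained by differentiating $(gF)(x)=F(g^{-1}x)$. Its symbol defines the moment map $\mu:T^*X\to\mathfrak g^*$. Set
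$$\chi=\kappa\operatorname{tr}_{V_0}+\sum_a\sum_{0<j<\ell_a}\lambda_{a,j}\bigl(\operatorname{tr}_{V_{a,j}}-\operatorname{tr}_{V_{a,j-1}}\bigr),\qquad \nu(u)=\widehat{\tau(u)}+\chi(u).$$
The quantum Hamiltonian reduction is the sheaf of algebras
$$\mathcal A=Q^G,\qquad Q=\varpi_*\bigl(\mathcal D_X/\mathcal D_X\nu(\mathfrak g)\bigr).$$
Invariants are taken under the group scheme $G$.

### The Cherednik algebra

On a chart, choose a function $f$ on $C^2$ with a simple pole on the diagonal such that, for all $g\in A$, the regular function
$$\nabla g:=f\cdot(g\otimes1-1\otimes g)$$
restricts to $\partial g$ on the diagonal. Such an $f$ exists and is unique modulo regular functions. With $f_{ij}=f(c_i,c_j)$, put
$$D_i=\hat\partial_i+\sum_{j\ne i}f_{ij}(\hbar+\kappa s_{ij}),\qquad \theta_i=\phi(c_i)D_i,\qquad \Theta_{a,i}=z_a(c_i)^{-1}\prod_{j=1}^{\ell_a}(\theta_i-r_a\lambda_{a,j}).$$
Let $\mathcal H\subset\mathcal D_{C^n_\circ}\rtimes\mathfrak S_n$ be the sheaf of algebras on $Y$ generated by $\mathcal O_{C^n}$, $\mathfrak S_n$, the $\theta_i$ and the $\Theta_{a,i}$. Lemma 3 shows that it does not depend on the choices. Define
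$$\mathcal M=\mathcal H\otimes_{k\mathfrak S_n}k,\qquad \mathcal U=\mathcal M^{\mathfrak S_n}=\mathcal End_{\mathcal H}(\mathcal M)^{\mathrm{op}}.$$
If $n!$ is invertible, $\mathcal U$ is the usual spherical algebra $e\mathcal He$.

The operator $D_i$ differs from the usual Dunkl operator $\hat\partial_i+\kappa\sum_j f_{ij}(s_{ij}-1)$ by $(\hbar+\kappa)\sum_j f_{ij}$. This amounts to a twist by a multiple of the big diagonal. So for $m=0$ and $k=\mathbb C$, $\mathcal H$ is Etingof's algebra. For $m=0$ and $C=\mathbb A^1_k$, it is the rational Cherednik algebra of $\mathfrak S_n$ acting on $k^n$.

**Twisting.** The torsor $\psi$ is trivial on a chart. Two trivializations differ by a one-form $\omega=\sum g\,dh$, which gives forms
$$\omega_n=\sum_i\mathrm{pr}_i^*\omega\ \text{ on }C^n,\qquad \omega_X=\sum\operatorname{tr}\bigl(\rho(g)\,d\rho(h)\bigr)\ \text{ on }X.$$
We glue the constructions above by the automorphisms $\hat\zeta\mapsto\hat\zeta+\omega_n(\zeta)$ and $\hat\zeta\mapsto\hat\zeta+\omega_X(\zeta)$. This is justified by Lemma 3 and §4.3.

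### Symbols and statement

Let $\xi$ be the symbol of $\partial$ and put $\vartheta=\phi\xi$. Define
$$S=\bigoplus_{r\ge0}A\cdot\vartheta^r\prod_a z_a^{-\lfloor r/\ell_a\rfloor},\qquad \Lambda=(S^{\otimes n})^{\mathfrak S_n}.$$
Since the $z_a$ are pairwise comaximal, $S$ is generated over $A$ by $\vartheta$ and the $\vartheta^{\ell_a}/z_a$. These algebras glue. The surface $\operatorname{Spec}S$ is $T^*C$ away from the marked points and has an $A_{\ell_a-1}$ singularity over $p_a$.

**Theorem 1.** *For all data as above, the following hold.*

1. $\operatorname{gr}\mathcal H=S^{\otimes n}\rtimes\mathfrak S_n$.
2. *The radial part map is an isomorphism of sheaves of filtered algebras on $Y$,*
$$\operatorname{rad}:\mathcal A\xrightarrow{\ \sim\ }\mathcal U .$$
3. $\operatorname{gr}\mathcal A=\mathcal O_{\mu^{-1}(0)}^G=\Lambda=\operatorname{gr}\mathcal U$, *where $\mu^{-1}(0)$ is the scheme-theoretic fibre.*
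4. *The formation of $\mathcal H$, $\mathcal U$ and $\mathcal A$ commutes with every base change $k\to k'$.*

For $k=\mathbb C$, $\hbar=1$ and $m=0$, this is the theorem of [FG], up to the normalization of the parameters.

## 3. Preliminaries

In §§3–6, $C=\operatorname{Spec}A$ is a chart. Put $B=\mathcal O(Y)$ and $\mathcal P=\mathcal O(T^*C^n_\circ)$. We identify quasi-coherent sheaves on $Y$ with their sections. The sheaf $\mathcal H$ is quasi-coherent, because $\operatorname{ad}g$ is locally nilpotent for $g\in B$.

**Lemma 2.**

(i) *If $N$ is a flat $B$-module, then $N\to\mathcal O(Y_\circ)\otimes_BN$ is injective with $k$-flat cokernel. In particular $S^{\otimes n}\subset\mathcal P$, with $k$-flat quotient.*

(ii) *The algebra $\Lambda$ is $k$-flat and commutes with base change. It is spanned by the coefficients of the polynomials $(\sum_\alpha t_\alpha s_\alpha)^{\otimes n}$, where $s_\alpha\in S$ and the $t_\alpha$ are indeterminates.*

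(iii) *If $k$ has no $\mathbb Z$-torsion, then $H^1(\mathfrak S_n,S^{\otimes n})=0$.*

*Proof.* The discriminant and the $P_a$ define an effective Cartier divisor $E$, flat over $k$, with complement $Y_\circ$. So the map in (i) is injective, and its cokernel is filtered by twists of the $k$-flat module $N\otimes_B\mathcal O_E$.

The $k$-module $S$ is flat, hence a filtered colimit of finite free modules $F$. Each $F^{\otimes n}$ is a permutation module. Its invariants have a basis of orbit sums, and these are the coefficients in (ii). Its $H^1$ is a sum of groups $\operatorname{Hom}(\Gamma,k)$ with $\Gamma$ finite. Passing to the colimit gives (ii) and (iii). ∎

**Lemma 3.** *Over any open subset of $Y$, the sheaf $\mathcal H$ is unchanged if $\partial$ and the $z_a$ are multiplied by units of $A$, or if sections of $\mathcal O_{C^n}\rtimes\mathfrak S_n$ are added to the $D_i$.*

*Proof.* Such changes replace $\theta_i$ by $\theta'_i=u(c_i)\theta_i+\phi(c_i)h$ and $r_a$ by $r'_a=u(p_a)r_a$, where $u\in A^\times$ and $h\in\mathcal O\rtimes\mathfrak S_n$. Hence the algebra $\mathcal H'$ generated by $\mathcal O\rtimes\mathfrak S_n$ and the $\theta_i$ is unchanged.

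Put $z=z_a(c_i)$. We have $[D_i,z]\in\mathcal O\rtimes\mathfrak S_n$ and $\theta_iz=z\theta_i+\phi(c_i)[D_i,z]$. So the right ideal $z\mathcal H'$ is stable under left multiplication by $\theta_i$. Moreover,
$$\theta_i'-r_a'\lambda_{a,j}\equiv u(p_a)(\theta_i-r_a\lambda_{a,j})\pmod{z\mathcal H'}.$$
Multiplying these congruences shows that the new $\Theta_{a,i}$ is a unit times the old one, modulo $\mathcal H'$. ∎

The symbols of the generators show that $\operatorname{gr}\mathcal H\supset S^{\otimes n}\rtimes\mathfrak S_n$.

**Lemma 4.** *Suppose that $\operatorname{gr}\mathcal H=S^{\otimes n}\rtimes\mathfrak S_n$. Then $\sum L_ww\mapsto\sum L_w$ embeds $\mathcal M$ in $\mathcal D(C^n_\circ)$, with $\operatorname{gr}\mathcal M=S^{\otimes n}$. Thus $\mathcal U$ is a subalgebra of $\mathcal D(Y_\circ)$ with $\operatorname{gr}\mathcal U\subset\Lambda$. Equality holds if $k$ has no $\mathbb Z$-torsion.*

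*Proof.* For the quotient filtration on $\mathcal M$, the composite $S^{\otimes n}\twoheadrightarrow\operatorname{gr}\mathcal M\to\mathcal P$ is injective. This proves all but the last assertion. For that, Lemma 2(iii) and induction give $H^1(\mathfrak S_n,\mathcal M_{\le r})=0$ for all $r$, so invariant symbols lift. ∎

## 4. The classical reduction

Here $k$ is arbitrary.

### 4.1. Smoothness

Each $V_{a,j}$ is an $A$-module: the element $g=g(p_a)+z_ah$ acts by
$$g(p_a)+x_{a,j+1}\cdots x_{a,\ell_a}\,\rho(h)\,x_{a,1}\cdots x_{a,j}.$$
By (1) this is an action, and all the $x_{a,j}$ are $A$-linear.

For a $k$-linear map $\Phi$ between $A$-modules, write $(\sum g'\otimes g'')*\Phi=\sum g'\Phi g''$. For $\Phi\in\operatorname{End}V_0$, the map
$$\dot\rho_\Phi(g)=\nabla g*\Phi$$
is a derivation $A\to\operatorname{End}V_0$, and hence a tangent vector to $\mathrm{rep}^n_C$.

Consider the differential of the equations (1). Varying $x_{a,1}$ and $x_{a,\ell_a}$ produces, in the $a$-th equation alone, all of
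$$I_a=\rho(z_a)\operatorname{End}V_0+(\operatorname{End}V_0)\rho(z_a).$$
For $\Phi=\rho(\phi/z_a)\Psi$, we have $\dot\rho_\Phi(z_b)\in I_b$ when $b\ne a$, and $\dot\rho_\Phi(z_a)\equiv r_a\Psi \pmod{I_a}$. So the differential is surjective. Therefore $R$ is smooth of relative dimension $\dim G$, and $X$ is smooth of relative dimension $\dim G+n$.

### 4.2. Flatness

Put $N=\mathcal O(\mu^{-1}(0))$.

**Proposition 5.** *The module $N$ is flat over $B$, and the Koszul complex of $\mu$ resolves it.*

*Proof.* First let $k$ be an algebraically closed field. We claim that each fibre of $\varpi$ has finitely many $G$-orbits.

Decompose the system of $A$-modules $V_0,V_{a,j}$ according to support. Only marked points and points of the given divisor occur. In the component at a point $q$, the maps $x_{a,j}$ with $p_a\ne q$ are isomorphisms. This component therefore amounts to a nilpotent representation of a cyclic quiver, which is a loop if $q$ is unmarked.

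Such representations are direct sums of uniserial ones, and there are finitely many in each dimension. In a uniserial summand, the space at vertex $0$ is a cyclic module of finite length over $\widehat{\mathcal O}_{C,q}$. The units of this ring act by automorphisms of the summand, with finitely many orbits on that space. This accounts for the vector in $V_0$ and proves the claim.

Stabilizers are open subschemes of affine-linear spaces, so they are smooth. The fibre of
$$(\mu,\varpi):T^*X\to\mathfrak g^*\times Y$$
over $(0,y)$ is therefore, as a set, a finite union of conormal bundles to orbits. Its dimension is $\dim X=\dim T^*X-\dim(\mathfrak g^*\times Y)$. Source and target are smooth, so $(\mu,\varpi)$ is flat along $\mu^{-1}(0)$.

By the fibrewise flatness criterion, the same holds over every $k$. Both assertions follow. ∎

In particular $\mathcal O(X)$, the degree zero part of $N$, is flat over $B$.

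### 4.3. The regular locus

Let $T\subset G$ be the diagonal torus of $GL_n$, embedded diagonally in all the factors. For $c\in C^n_\circ$, define $\sigma(c)\in R$ by
$$\rho(g)=\operatorname{diag}(g(c_i)),\qquad x_{a,j}=1\ \ (j<\ell_a),\qquad x_{a,\ell_a}=\rho(z_a).$$

A sheaf with divisor $\sum c_i$ is killed by the ideal of that divisor, by Cramer's rule. Hence it is a sum of rank one modules on the disjoint sections $c_i$. All the $x_{a,j}$ are then invertible. So every point of $R$ over $\sum c_i$ is locally conjugate to $\sigma(c)$, whose stabilizer is $T$. We obtain
$$\widetilde X:=X\times_YC^n_\circ\ \cong\ C^n_\circ\times G/T\times V_0 .\tag{2}$$
This isomorphism is $\mathfrak S_n$-equivariant and independent of $\partial$ and the $z_a$.

Under (2), $\omega_X$ pulls back to $\omega_n$. Forms on $X$ inject into forms on $\widetilde X$ by Lemma 2(i). Thus $\omega_X$ is well defined, closed and invariant, and it vanishes on $\tau(\mathfrak g)$. These are the properties needed for twisting.

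The zero moment fibre for $G/T\times V_0=G\times^TV_0$ is $G\times^T\{v_iv_i^*=0\text{ for all }i\}$. Its ring of invariants is $k$. Hence $\widetilde N=\mathcal O(C^n_\circ)\otimes_BN$ satisfies $\widetilde N^G=\mathcal P$. By Proposition 5 and Lemma 2(i), we get an injection
$$\varsigma^*:N^G\hookrightarrow\mathcal P^{\mathfrak S_n}.$$
It is pullback along the map $\varsigma$ sending $\eta\in T_c^*C^n_\circ$ to the covector $\varpi^*\eta$ at $(\sigma(c),0)$.

### 4.4. Invariants

**Proposition 6.** $\varsigma^*(N^G)=\Lambda$.

*Proof.* **The image lies in $\Lambda$.** Let $R_1$ and $G_1$ be $R$ and $G$ for $n=1$, and let $N_1$ be the ring of the zero moment fibre in $T^*R_1$. We have $R^T=R_1^n$ and $(T^*R)^T=T^*R_1^n$. On this fixed locus, $\mu$ is the moment map of the torus $G_1^n$. The map $\varsigma$ lands in the fixed locus, so $\varsigma^*$ factors through $(N_1^{G_1})^{\otimes n}$. It suffices to show that $N_1^{G_1}$ maps into $S$.

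This is local on $C$, and only neighbourhoods of marked points need checking. Near $p_a$, the function $z=z_a$ is an étale coordinate. Each chain with $b\ne a$ contributes a torus on which the corresponding factors of $G_1$ act simply transitively, so it disappears in the reduction. What remains is an étale pullback of
$$\mathbb A^\ell\to\mathbb A^1,\qquad z=x_1\cdots x_\ell,\qquad \ell=\ell_a .$$
Let $y_j$ be the cotangent coordinates. The torus invariants are generated over $\mathcal O_C$ by the $x_jy_j$ and by $y_1\cdots y_\ell$. They map to $z\xi_z$ and $(z\xi_z)^\ell/z$, where $\xi_z$ is the symbol of $\partial_z$. Both lie in $S$.

**The image contains $\Lambda$.** For $s\in S$, write $s^{(i)}$ for $s$ placed in the $i$-th tensor factor. Call $s$ *realizable* if there is an equivariant map $M_s:T^*R\to\operatorname{End}V_0$ with
$$M_s\circ\varsigma=\operatorname{diag}(s^{(1)},\dots,s^{(n)}).$$
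The realizable elements form a subalgebra containing $A$. To realize the other generators of $S$, we construct vector fields on $R$ with $\dot\rho=\dot\rho_\Phi$. They are of two kinds.

- For $\Psi\in\operatorname{End}V_0$, take $\Phi=\phi\Psi$.
- For $\Psi\in\operatorname{Hom}(V_{a,j},V_{a,j-1})$, take
$$\Phi=(\phi/z_a)\,x_{a,1}\cdots x_{a,j-1}\Psi\, x_{a,j+1}\cdots x_{a,\ell_a},\qquad \dot x_{a,j}=\nabla z_a*((\phi/z_a)\Psi).$$

For every $b$ in the first case, and every $b\ne a$ in the second, the formula exhibits $\Phi$ as $z_b\Phi_b$. Put $\dot x_{b,\ell_b}=x_{b,\ell_b}(\nabla z_b*\Phi_b)$. Let all other $\dot x$ be zero. These fields preserve (1), and they depend linearly and equivariantly on $\Psi$.

The symbol of such a field, pulled back by $\varsigma$, is $\sum_i\Phi_{ii}\xi^{(i)}$. Indeed, the $i$-th diagonal entry of $\dot\rho_\Phi(g)$ is $\Phi_{ii}(\partial g)(c_i)$, while the directions along $G/T$ in (2) have zero diagonal.

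Write the symbols as $\operatorname{tr}(\Psi M)$ in the first case and $\operatorname{tr}(\Psi y_{a,j})$ in the second, where $y_{a,j}:V_{a,j-1}\to V_{a,j}$. Then $M$ realizes $\vartheta$. Along $\varsigma$ we have $y_{a,j}=\operatorname{diag}(\vartheta^{(i)})$ for $j<\ell_a$, and $y_{a,\ell_a}=\operatorname{diag}((\vartheta/z_a)^{(i)})$. So $y_{a,\ell_a}\cdots y_{a,1}$ realizes $\vartheta^{\ell_a}/z_a$.

Thus all of $S$ is realizable. The invariant $\det(\sum t_\alpha M_{s_\alpha})$ pulls back to $(\sum t_\alpha s_\alpha)^{\otimes n}$, and Lemma 2(ii) finishes the proof. ∎

## 5. The quantum reduction

We have $[\nu(u),\nu(u')]=\hbar\nu([u,u'])$. The resulting Chevalley–Eilenberg complex $\mathcal D(X)\otimes\bigwedge^\bullet\mathfrak g$ has the Koszul complex of $\mu$ as its associated graded. Proposition 5 therefore gives $\operatorname{gr}Q=N$.

The corresponding module on $\widetilde X$ is $\widetilde Q=\mathcal O(C^n_\circ)\otimes_BQ$, and $\operatorname{gr}\widetilde Q=\widetilde N$. Operators on the first factor of (2) give an algebra map $\mathcal D(C^n_\circ)\to\widetilde Q^G$. It is a filtered isomorphism because $\widetilde N^G=\mathcal P$. Define
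$$\operatorname{rad}:\mathcal A=Q^G\to\widetilde Q^G\cong\mathcal D(C^n_\circ).$$
Its image lies in $\mathcal D(C^n_\circ)^{\mathfrak S_n}=\mathcal D(Y_\circ)$, and on symbols it is $\varsigma^*$. So it is injective and strictly filtered, and $\operatorname{gr}\mathcal A\subset\Lambda$. By §4.3 it is compatible with changes of chart and with twisting. From now on we regard $\mathcal A$ as a subalgebra of $\mathcal D(Y_\circ)$.

**Proposition 7.** *If $k$ has no $\mathbb Z$-torsion, then $\operatorname{gr}\mathcal A=\Lambda$.*

*Proof.* Let $p$ be a prime. Since $N$ is $k$-flat, the sequence $0\to N\xrightarrow{p}N\to N/pN\to0$ is exact. Apply Proposition 6 over $k$ and over $k/p$. Together with Lemma 2(ii), it shows that $N^G\to(N/pN)^G$ is surjective. Hence $H^1(G,N)$ has no $p$-torsion, for any $p$.

On the other hand, $H^1(G,N)\otimes\mathbb Q=0$, because $G_{\mathbb Q}$ is linearly reductive. So $H^1(G,N)=0$. By induction $H^1(G,Q_{\le r})=0$ for all $r$, and invariant symbols lift. ∎

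## 6. Generic complex parameters

In this section $k=\mathbb C$ and $\hbar=1$, and we assume
$$\kappa+\tfrac12\notin\mathbb Z,\qquad \lambda_{a,j}-\lambda_{a,j'}\notin\mathbb Z\quad(j\ne j').\tag{3}$$

We quote one result about Cherednik algebras.

**Etingof's PBW theorem** [E, Theorem 2.17]. *Let $W$ be a finite group of automorphisms of a smooth affine complex variety $Z$. For each reflection hypersurface $E$, with pointwise stabilizer $W_E$, choose $b_E$ in the augmentation ideal of $\mathbb C[W_E]$, equivariantly in $E$. Consider the algebra generated by $\mathcal O(Z)$, $W$ and the operators*
$$\zeta+\sum_Ef_{E,\zeta}\,b_E .\tag{4}$$
*Here $\zeta$ is a vector field, and $f_{E,\zeta}\in\Gamma(\mathcal O(E))$ has polar part $\zeta(u)/u$ for a local equation $u$ of $E$. The associated graded of this algebra for the order filtration is $\mathcal O(T^*Z)\rtimes W$.*

### 6.1. Exponents

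Say that a rational differential operator $L$ *admits the exponent $\alpha$* along a prime divisor with local equation $z$ if $z^{-\alpha}Lz^\alpha$ has no pole along that divisor. Equivalently, $z^{-\alpha}Lz^\alpha$ sends regular functions to functions with no pole there. The condition is independent of $z$ and defines a subalgebra.

**Lemma 8.** *Let $z,y_2,\dots,y_n$ be holomorphic coordinates at a general point of the divisor, with dual coordinates $\xi_z,\eta_2,\dots,\eta_n$. Suppose that $L$ admits $\ell$ exponents that are distinct modulo $\mathbb Z$. Write its symbol as $\sum g_{r,\beta}(z\xi_z)^r\eta^\beta$. Then $g_{r,\beta}$ has a pole of order at most $\lfloor r/\ell\rfloor$.*

*Proof.* Expand $L=\sum_qz^{-q}L_q(z\partial_z)$, where each $L_q$ is a polynomial whose coefficients are differential operators in the $y$ variables. Apply $L$ to $z^{\alpha+i}g(y)$, where $\alpha$ is an admitted exponent. This gives $L_q(\alpha+i)=0$ for $0\le i<q$. For $q>0$, the polynomial $L_q$ is therefore divisible by a monic scalar polynomial of degree $q\ell$. Its contribution to the symbol is divisible by $(z\xi_z)^{q\ell}$. ∎

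Let $\mathcal E\subset\mathcal D(Y_\circ)$ consist of the operators that admit

- the exponents $\kappa/2$ and $-(\kappa+1)/2$ along the discriminant, and
- the exponents $\lambda_{a,1},\dots,\lambda_{a,\ell_a}$ along $P_a=0$, for every $a$.

We claim that
$$\operatorname{gr}\mathcal E\subset\Lambda .\tag{5}$$
Since $S^{\otimes n}$ is free over the normal ring $A^{\otimes n}$, membership in it can be tested along divisors of $C^n$. Along $c_i=p_a$, the required bound is exactly Lemma 8. Along a diagonal, the map $C^n\to Y$ has the local form $z=u^2$, and $z\xi_z=u\xi_u/2$. Lemma 8 with $\ell=2$ then says that the symbol is regular on $T^*C^n$. This proves (5).

Fix a general point $y$ of one of the divisors above. Choose $t\in A$ that is étale at the points of $y$ and separates them. Put
$$\Delta=\prod_{i<j}(t(c_j)-t(c_i)),\qquad \delta=\Delta^2 .$$
Near $y$, the function $\delta$ is an equation of the discriminant, and $\partial_i\Delta/\Delta\equiv\sum_{j\ne i}f_{ij}$ modulo regular functions.

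### 6.2. The Cherednik side

**Proposition 9.** *We have $\operatorname{gr}\mathcal H=S^{\otimes n}\rtimes\mathfrak S_n$ and $\mathcal U=\mathcal E$.*

*Proof.* **Along the discriminant.** Work near $y$, away from the divisors $P_a=0$. There $\mathcal H$ is generated by $\mathcal O\rtimes\mathfrak S_n$ and the $D_i$. For $\epsilon=\pm1$, put $\beta=-(1+\epsilon\kappa)/2$. Let $\gamma_\epsilon$ be the automorphism that sends a differential operator $L$ to $\delta^{-\beta}L\delta^\beta$ and sends $s_{ij}$ to $\epsilon s_{ij}$. Then
$$\gamma_\epsilon(D_i)\equiv\partial_i+\epsilon\kappa\sum_{j\ne i}f_{ij}(s_{ij}-1)\pmod{\mathcal O}.$$
By Etingof's theorem, symbols of elements of $\mathcal H$ have no poles along the diagonals.

The formula also shows that $\gamma_\epsilon(\mathcal H)$ preserves $\mathcal O_{C^n}$. Suppose $h\in\mathcal H$ represents $L\in\mathcal U$. Then $\gamma_\epsilon(h)$ acts as $\delta^{-\beta}L\delta^\beta$ on symmetric functions if $\epsilon=1$, and on antisymmetric functions if $\epsilon=-1$. So this invariant operator preserves $\mathcal O_Y$ in the first case and $\Delta\mathcal O_Y$ in the second. Hence $L$ admits the exponents $-(\kappa+1)/2$ and $\kappa/2$.

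**Along the marked divisors.** Away from the discriminant, Lemma 3 lets us take $D_i=\partial_i$. Then $\theta_i$ admits every exponent along every divisor $c_{i'}=p_b$. So does $\Theta_{a,i}$, except along $c_i=p_a$.

Along that divisor, put $z=z_a(c_i)$. The factors $\theta_i-r_a\lambda_{a,j}$ commute, and
$$z^{-\lambda_{a,j}}(\theta_i-r_a\lambda_{a,j})z^{\lambda_{a,j}}\in z\mathcal D .$$
Thus $\Theta_{a,i}$ admits all the $\lambda_{a,j}$.

These conditions are stable under $\mathfrak S_n$. So for any $\sum L_ww\in\mathcal H$, every $L_w$ admits the $\lambda_{a,j}$ along every divisor $c_i=p_a$. Lemma 8 bounds the poles of its symbol.

Together, the two steps give $\operatorname{gr}\mathcal H=S^{\otimes n}\rtimes\mathfrak S_n$ and $\mathcal U\subset\mathcal E$. Lemma 4 gives $\operatorname{gr}\mathcal U=\Lambda$, and (5) forces $\mathcal U=\mathcal E$. ∎

### 6.3. The Hamiltonian side

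**Proposition 10.** $\mathcal A=\mathcal E$.

*Proof.* By Proposition 7 and (5), it suffices to prove $\mathcal A\subset\mathcal E$. Let $L\in\mathcal D(X)$ represent an element of $\mathcal A$. Put
$$K=\det\bigl(v,\rho(t)v,\dots,\rho(t)^{n-1}v\bigr),\qquad F=K^\kappa\prod_a\prod_{j<\ell_a}(\det x_{a,j})^{-\lambda_{a,j}} .$$
The multivalued function $F$ has weight $\chi$. So $\nu(\mathfrak g)$ annihilates its product with any function on $Y$. In the decomposition (2), $F$ is $\Delta^\kappa$ times a function on $G/T\times V_0$. On $\widetilde X$, the operator $L-\operatorname{rad}(L)$ lies in the left ideal generated by $\nu(\mathfrak g)$. Consequently, for $g\in B$,
$$F^{-1}L(Fg)=\varpi^*h,\qquad h=\Delta^{-\kappa}\operatorname{rad}(L)(\Delta^\kappa g).\tag{6}$$

The left side is regular wherever the factors of $F$ are nonzero. This locus contains a point over every divisor $y'$ near $y$: take $\mathcal F=\mathcal O_{y'}$, $v=1$, and $x_{a,j}=1$ for $j<\ell_a$. If $h$ had a pole along the chosen divisor, then $1/h$ would be regular and zero at a general such $y'$, contradicting (6). So $\operatorname{rad}(L)$ admits $\kappa/2$ along the discriminant.

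Next replace $F$ by $FP_a^{\lambda_{a,j}}$. Since $P_a=\prod_{j'}\det x_{a,j'}$, the factor $\det x_{a,j}$ now has exponent zero. Use the same point as before, except that in the $a$-th chain $x_{a,j}=\rho(z_a)$ and the other maps are $1$. The same argument shows that $\operatorname{rad}(L)$ admits $\lambda_{a,j}$ along $P_a=0$.

Finally, apply the Fourier transform $v_i\mapsto\partial_{v_i^*}$, $\partial_{v_i}\mapsto-v_i^*$ in the factor $V_0$. It fixes $\operatorname{rad}(L)$, which acts on the first factor of (2). It sends the $V_0$-part of $\tau(u)$ as follows:
$$-\sum u_{il}v_l\partial_{v_i}\ \longmapsto\ \sum u_{il}v_i^*\partial_{v_l^*}+\operatorname{tr}u .$$
So it replaces $X$ by $R\times V_0^*$ and $\chi$ by $\chi+\operatorname{tr}_{V_0}$.

Let $K^*$ be the determinant with rows $v^*\rho(t)^r$, $0\le r<n$. It has weight $-\operatorname{tr}_{V_0}$. Repeat the argument for (6) with $(K^*)^{-\kappa-1}$ in place of $K^\kappa$, using the transpose of the representation $\mathcal O_{y'}$. This gives the exponent $-(\kappa+1)/2$ along the discriminant. ∎

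## 7. Proof of Theorem 1

Call a chart *universal* if its base ring is $k_0=k_1[\hbar,\kappa,\lambda_{a,j}]$, where $k_1$ is a finitely generated domain of characteristic zero and the parameters are indeterminates.

**Step 1: locally on $Y$, the data come by base change from a universal chart.** It suffices to treat a point of $Y$ that is closed in its fibre over $\operatorname{Spec}k$. Its support and the marked points form a finite set of closed points in one fibre of $C$. By the Chinese remainder theorem, some affine neighbourhood of this set has an étale map $t$ to $\mathbb A^1$. After localizing $k$, this neighbourhood contains the marked sections.

By [St, Tag 00U9], its ring has a presentation
$$k[t,y_1,\dots,y_r]/(g_1,\dots,g_r)$$
in which $\det(\partial g_i/\partial y_j)$ is invertible. Replace the coefficients of the $g_i$ by indeterminates and invert this determinant. The result is a smooth affine curve over an affine space over $\mathbb Z$, and it pulls back to our neighbourhood.

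The scheme of $m$-tuples of distinct points in its fibres is smooth over $\mathbb Z$. The marked sections define a map from $\operatorname{Spec}k$ to this scheme. Take a small connected affine neighbourhood $\operatorname{Spec}k_1$ of the image of our base point. In the tautological pointed curve over it, take a chart containing the image of our finite set. Adjoining the parameters gives the required universal chart.

**Step 2: universal charts.** Embed $k_0$ in $\mathbb C$. Then $\hbar\ne0$. Rescaling the generators reduces to $\hbar=1$, with parameters $\kappa/\hbar$ and $\lambda_{a,j}/\hbar$, and these satisfy (3).

By Lemma 2(i), $\mathcal P\cap S_{\mathbb C}^{\otimes n}=S^{\otimes n}$. Proposition 9 therefore gives $\operatorname{gr}\mathcal H=S^{\otimes n}\rtimes\mathfrak S_n$ over $k_0$. Lemma 4 and Proposition 7 give
$$\operatorname{gr}\mathcal U=\Lambda=\operatorname{gr}\mathcal A .$$

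The $k_0$-module $\mathcal P/\Lambda$ is torsion-free. Indeed, $\mathcal P/S^{\otimes n}$ is flat, and $S^{\otimes n}/\Lambda$ embeds in $\bigoplus_wS^{\otimes n}$ by $s\mapsto(ws-s)_w$. It follows that $\mathcal D(C^n_\circ)/\mathcal A$ and $\mathcal D(C^n_\circ)/\mathcal U$ are torsion-free. Propositions 9 and 10 now give
$$\mathcal A=\mathcal D(C^n_\circ)\cap\mathcal A_{\mathbb C}=\mathcal D(C^n_\circ)\cap\mathcal U_{\mathbb C}=\mathcal U .$$

**Step 3: specialization.** Let $k_0\to k$ be any homomorphism. The associated graded modules in Step 2 are flat, so passing to the associated graded commutes with tensoring by $k$.

By definition, $\mathcal H_k$ is the image of $\mathcal H_{k_0}\otimes k$ in $\mathcal D(C^n_\circ)_k\rtimes\mathfrak S_n$. On symbols this map is injective, by Lemma 2(i) over $k$. This proves assertion 1.

By Lemma 4 and §5, both $\operatorname{gr}\mathcal U_k$ and $\operatorname{gr}\mathcal A_k$ lie in $\Lambda_k$. Both algebras contain the image of $\mathcal A_{k_0}\otimes k=\mathcal U_{k_0}\otimes k$. The symbols of this image fill $\Lambda_k$, by Lemma 2(ii). So both algebras equal this image. With Proposition 6, this proves assertions 2 and 3 locally, and the isomorphisms glue by §5.

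Finally, the base change maps in assertion 4 are isomorphisms on associated graded modules, and hence are isomorphisms. ∎

## 8. Wreath products

Let $\Gamma$ be a finite group of automorphisms of a smooth connected complex curve $\widetilde C$. Put $C=\widetilde C/\Gamma$, with branch points $p_a$ and ramification indices $\ell_a$. The group $W=\Gamma^n\rtimes\mathfrak S_n$ acts on $\widetilde C^n$ with quotient $Y$.

Define a sheaf $\mathsf H$ by the operators (4), twisted by the pullback of $\psi$, with the following choice of $b_E$.

- For $E=\{c_i=\gamma c_j\}$, with reflection $s_E$, put $b_E=1+\kappa s_E$.
- For $E=\{c_i=q\}$ with $q$ over $p_a$, let $b_E$ act on the $j$-th power of the conormal bundle of $E$ by $\ell_a-j-\ell_a\lambda_{a,j}$, for $1\le j\le\ell_a$.

The scalar $\kappa+1$ in $1+\kappa s_E=(\kappa+1)+\kappa(s_E-1)$ only changes the twist. So $\mathsf H$ is Etingof's sheaf of Cherednik algebras for $(\widetilde C^n,W)$, and all values of his reflection parameters occur. Let $\mathbf e$ be the symmetrizer of $W$.

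**Corollary 11.** *For $\hbar=1$ and all $\kappa,\lambda,\psi$, there is a filtered isomorphism $\mathbf e\mathsf H\mathbf e\cong\mathcal A$.*

*Proof.* Work on a chart. The local form $z=u^{\ell_a}$ of the quotient map shows that $\mathcal O(T^*\widetilde C)^\Gamma=S$. By Etingof's theorem, $\mathbf e\mathsf H\mathbf e\subset\mathcal D(Y_\circ)$ has associated graded $\Lambda$.

Assume (3) first. The argument with $\gamma_\epsilon$ in Proposition 9 applies unchanged, using the sign character of $W$ inflated from $\mathfrak S_n$. It gives the two exponents along the discriminant.

Near a general point of $P_a=0$, let $I$ be the ideal of the reduced preimage of this divisor. The conjugation $L\mapsto P_a^{1-\lambda_{a,j}}LP_a^{\lambda_{a,j}-1}$ adds $\ell_a(\lambda_{a,j}-1)$ to $b_E$. The result acts on $I^j/I^{j+1}$ by $-j$, so the conjugated operators (4) preserve $I^j$. Since $(I^j)^W=P_a\mathcal O_Y$, the spherical algebra admits the exponent $\lambda_{a,j}$. Hence $\mathbf e\mathsf H\mathbf e\subset\mathcal E=\mathcal A$.

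Now let the parameters be indeterminates, so that $k=\mathbb C[\kappa,\lambda]$. By Theorem 1, the quotient $\mathcal D(Y_\circ)_k/\mathcal A_k$ is a free $k$-module and commutes with specialization. The class of any element of $\mathbf e\mathsf H_k\mathbf e$ in this quotient vanishes on the Zariski dense set (3), so it is zero. Thus $\mathbf e\mathsf H\mathbf e\subset\mathcal A$ for all parameters. Comparing associated graded algebras gives equality. ∎

## 9. Centres in every characteristic

Centres of rational Cherednik algebras in characteristic prime to the order of the group are studied in [BFG, BC, BM]. Theorem 1 gives a description with no such restriction.

**Corollary 12.** *Let $k$ be an algebraically closed field, and let $C$ be affine.*

(a) *If $\hbar=0$, then $Z(\mathcal H)\cong\mathcal O(\mu^{-1}(-\chi))^G$.*

(b) *If $\hbar=1$ and $\operatorname{char}k=p>0$, then $Z(\mathcal H)$ is isomorphic to the algebra in (a) for the Frobenius twist of the pointed curve, with parameters $\kappa^p-\kappa$ and $\lambda_{a,j}^p-\lambda_{a,j}$.*

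In particular, for every prime $p$ and every $n$, the centre of the rational Cherednik algebra $H_{1,\kappa}(\mathfrak S_n,k^n)$ is the coordinate ring of the Calogero–Moser scheme
$$\{(x,y,v,v^*):[x,y]+vv^*=(\kappa^p-\kappa)\,\mathrm{Id}\}/\!/GL_n .$$

*Proof.* We first show that $Z(\mathcal H)=Z(\mathcal U)$. Let $Z_\circ$ be the centre of $\mathcal D(Y_\circ)$. By Galois descent it is also the centre of $\mathcal D(C^n_\circ)\rtimes\mathfrak S_n$. Localization gives
$$Z(\mathcal H)=\mathcal H\cap Z_\circ\subset\mathcal U\cap Z_\circ=Z(\mathcal U).$$
Every $L\in Z(\mathcal U)$ satisfies $L\mathcal M=\mathcal ML\subset\mathcal M$. So it suffices to show that any $b\in\mathcal D(C^n_\circ)\rtimes\mathfrak S_n$ preserving $\mathcal M$ lies in $\mathcal H$.

The symbol $\sum b_ww$ of $b$ is a $\Lambda$-linear endomorphism of $S^{\otimes n}$. By Galois descent, the $b_w$ are regular where $\mathfrak S_n$ acts freely on the normal variety $(\operatorname{Spec}S)^n$. The complement has codimension at least two, so $b_w\in S^{\otimes n}$. Subtract an element of $\mathcal H$ with the same symbol and induct on the order. This proves $Z(\mathcal H)=Z(\mathcal U)$, and (a) follows from Theorem 1.

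For (b), recall from [BFG, §2.3] that the centre of $\mathcal D(X)$ is $\mathcal O(T^*X^{(1)})$, embedded by $g\mapsto g^p$ and $\zeta\mapsto\hat\zeta^p-\widehat{\zeta^{[p]}}$. On symbols this embedding is the Frobenius map. The same holds for $Y_\circ$.

Let $\mu',\chi',\mathcal A',\Lambda'$ belong to the Frobenius-twisted data in (b), with $\hbar=0$. For each matrix unit $u\in\mathfrak g$,
$$\mu'(u)+\chi'(u)=\nu(u)^p-\nu(u^{[p]})\in\mathcal D(X)\nu(\mathfrak g).$$
We therefore get a homomorphism $\mathcal A'\to Z(\mathcal A)$. By Theorem 1, on symbols it is the Frobenius isomorphism of $\Lambda'$ onto the subring $\Lambda^p$ of $p$-th powers.

Conversely, the symbol of an element of $Z(\mathcal A)\subset Z_\circ$ lies in $\Lambda$ and is the $p$-th power of a function on $T^*Y_\circ$. Since $\Lambda$ is normal, this symbol lies in $\Lambda^p$. Hence $\mathcal A'\to Z(\mathcal A)$ is an isomorphism. ∎
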